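# The three utilities and the Burnside problem on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guelman and Liousse proved that a finitely generated periodic group of homeomorphisms of the 2-torus that preserves a probability measure is finite. They also proved that it is conjugate to a group of rational translations if its elements are isotopic to the identity. We give a short proof that uses no prior theorem about periodic homeomorphisms. Finiteness comes down to the non-planarity of the graph $K_{3,3}$. The conjugacy then follows in one step from the classification of closed surfaces.

## 1. Introduction

A group is *periodic* if each of its elements has finite order. Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$.

**Theorem** (Guelman–Liousse [GL, Theorem 1]). *Let $G$ be a finitely generated periodic group of homeomorphisms of $\mathbb T^2$ that preserves a Borel probability measure $\mu$.*

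1. *The group $G$ is finite.*
2. *If every element of $G$ is isotopic to the identity, then $G$ is conjugate to a group of rational translations. In particular, it is abelian and acts freely.*

### Previous proofs

The theorem extends, on $\mathbb T^2$, a result of Rebelo and Silva [RS] for $C^2$ diffeomorphisms. The version without an invariant measure is listed as open in [Se].

The proof in [GL] starts from the theorem that a finite-order homeomorphism of a closed orientable surface preserves a metric of constant curvature. It then uses the Killing–Hopf theorem, the behaviour of rotation vectors under conjugacy, and Schur's theorem on periodic linear groups. Part 2 is proved by induction on the generators, passing to a quotient torus at each stage.

The shortest proof of part 1 that I know is due to Hurtado, Kocsard and Rodríguez-Hertz [HKR, Theorem 1.5]. It works on tori of every dimension, and their statement does not include part 2. After applying Schur's theorem, they observe that an element with zero rotation vector has a periodic lift at bounded distance from the identity. Such a lift is trivial by their Corollary 6.2, a form of Newman's theorem [N].

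The topological difficulty lies in that last step. The standard proofs of Newman's theorem use Smith theory [Sm] or local mapping degrees [D]. The classical alternative in dimension two is the Brouwer–Kerékjártó–Eilenberg theory, which rests on the Schoenflies theorem and an analysis of intersections of Jordan domains [CK].

### What is new

The contribution is a simpler proof of known statements.

* **The topological step is proved directly** (Section 2). A nontrivial periodic homeomorphism of the plane with bounded displacement would solve the three utilities puzzle. The argument uses no homology, degree, orientation, invariant Riemannian metric or Schoenflies theorem. It is specific to dimension two, and I have not found it in the literature.
* **The whole group is conjugated at once** (Section 3). A standard covering argument replaces both the linearisation of individual elements and the induction in [GL].

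The rotation homomorphism is used as in [GL] and [HKR]. Schur's theorem is replaced by Minkowski's reduction modulo 3, which we prove. Section 4 also recovers the other theorem of [GL], on 2-groups, in a few lines.

### Standard facts used

Besides elementary group theory and covering spaces, we use three textbook facts. None of them mentions a group action. An *arc* is an embedded copy of $[0,1]$.

* **(A)** Two distinct points of a path-connected Hausdorff space are joined by an arc [W, §31].
* **(B)** The graph $K_{3,3}$ does not embed in the plane or, equivalently, in the sphere. This needs only the Jordan curve theorem for polygons [T, §2].
* **(C)** A closed connected surface with fundamental group $\mathbb Z^2$ is homeomorphic to $\mathbb T^2$. This follows from the classification of surfaces [T]. We use it only for part 2, where [GL] also uses that classification.

Call a point *accessible* from a set $E$ if it lies outside $E$ and is an end of an arc otherwise contained in $E$. We use (B) in the following form.

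* **(B′)** Three distinct points of the sphere cannot all be accessible from each of three pairwise disjoint path-connected sets.

To see this, let $P_1,P_2,P_3$ be the points and let $E$ be one of the sets. By (A), there is an arc from $P_1$ to $P_2$ in $E\cup\{P_1,P_2\}$. There is also an arc in $E\cup\{P_3\}$ from $P_3$ to an interior point of the first arc. Stop the second arc when it first meets the first. This gives a tripod with feet $P_1,P_2,P_3$ that otherwise lies in $E$. The three tripods together form a $K_{3,3}$, contradicting (B).

## 2. The planar lemma

**Lemma.** *A homeomorphism $F$ of $\mathbb R^2$ of finite order with $\sup_v|F(v)-v|<\infty$ is the identity.*

We will find a non-fixed point $z$ with three legs, going left, right and up, such that no orbit meets two of the legs. The three points in (B′) will be $z$, $F(z)$ and $\infty$.

*Proof.* Suppose $F\ne\mathrm{id}$. Replacing $F$ by a power, assume that its order is prime. Its orbits have uniformly bounded diameter. After translating and rescaling the coordinates $(x,y)$, we may assume that $F(0)\neq0$ and that every orbit has diameter less than $1$.

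For $S\subset\mathbb R^2$, write $S^*=\bigcup_k F^k(S)$. Put
$$L=\{x\le -3\}^*,\qquad R=\{x\ge 3\}^*,\qquad U=\{|x|\le 1,\ y\ge 2\}^*.$$
These sets are closed and invariant. They lie in the disjoint regions $\{x<-2\}$, $\{x>2\}$ and $\{|x|<2,\ y>1\}$ respectively. Each is path-connected, because the convex set defining it contains a disc of radius $1$, hence a whole orbit, and so meets all of its own images.

**Step 1: an arc that meets each orbit at most once.** Let $X$ be the $x$-axis. Let $\pi$ be the projection to the orbit space $\mathbb R^2/\langle F\rangle$, which is Hausdorff. By (A), $\pi(X)$ contains an arc from $\pi(L)$ to $\pi(R)$. Shorten it so that it meets these two disjoint closed sets only at its ends.

Lift this arc to the plane as follows. At parameters that correspond to fixed points of $F$, there is only one choice. The other parameters form disjoint relatively open intervals, and on each of them we choose a continuous lift. This is possible because $F$ has prime order, so $\pi$ is a covering away from the fixed points. The resulting map is also continuous at the parameters of fixed points, since a fixed point has arbitrarily small invariant neighbourhoods $\bigcap_kF^k(V)$.

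We obtain an arc
$$\alpha\subset X^*\subset\{|y|<1\}$$
from $L$ to $R$. It meets $L\cup R$ only at its ends and meets each orbit at most once. Every $F^k(\alpha)$ has the same properties.

**Step 2: three legs.** The arc $\alpha$ meets the $y$-axis, by the intermediate value theorem. Let $z$ be the highest point of the compact set $\alpha^*$ on that axis. Replacing $\alpha$ by some $F^k(\alpha)$, assume that $z\in\alpha$.

We have $F(z)\ne z$. Indeed, a fixed point in $X^*$ lies on $X$, and the only point of $X$ on the $y$-axis is $0$, which is not fixed.

Let $l$ and $r$ be the two components of $\alpha\setminus\{z\}$, ending in $L$ and $R$ respectively. Let $u$ be the open vertical ray above $z$. Since $\alpha$ meets each orbit at most once and $u$ misses $\alpha^*$, the four sets
$$l^*,\qquad r^*,\qquad u^*,\qquad \{z\}^*$$
are pairwise disjoint.

**Step 3: the utilities.** Of the invariant sets $L,R,U$, the leg $l$ meets exactly $L$, the leg $r$ meets exactly $R$, and the leg $u$ meets exactly $U$. The point $z$ lies in none of them. Hence
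$$L\cup l^*,\qquad R\cup r^*,\qquad U\cup u^*$$
are pairwise disjoint path-connected sets that contain neither $z$ nor $F(z)$.

In the sphere $\mathbb R^2\cup\{\infty\}$, three distinct points are accessible from all three sets:

* $z$, along $l$, $r$ and $u$;
* $F(z)$, along $F(l)$, $F(r)$ and $F(u)$;
* $\infty$, along the coordinate axes.

This contradicts (B′). ∎

## 3. Proof of the theorem

Write $\tau_w$ for the translation of $\mathbb R^2$ by $w$.

### The group of lifts

In this subsection, $G$ is any periodic group of homeomorphisms of $\mathbb T^2$. A lift $F$ of $f\in G$ satisfies
$$F(v+m)=F(v)+A_fm\qquad(m\in\mathbb Z^2),$$
where $A_f\in \mathrm{GL}_2(\mathbb Z)$ is the action of $f$ on the fundamental group. Let $G_0$ be the kernel of the homomorphism $f\mapsto A_f$. It contains every element of $G$ that is isotopic to the identity.

*The subgroup $G_0$ has finite index.* Suppose $A_f=I+3B$ with $B$ an integer matrix. Since $A_f$ has finite order, $B$ is diagonalisable over $\mathbb C$, with eigenvalues of modulus at most $2/3$. The integer matrices $B^k$ therefore tend to $0$. So $B$ is nilpotent as well as diagonalisable, and $B=0$. Thus $G/G_0$ embeds in the finite group $\mathrm{GL}_2(\mathbb Z/3\mathbb Z)$.

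A finite-index subgroup of a finitely generated group is finitely generated, and a finitely generated periodic abelian group is finite. Therefore:

$$\text{if $G$ is finitely generated and $G_0$ is abelian, then $G$ is finite.}\tag{1}$$

Let $\Gamma$ be the group of all lifts of elements of $G_0$. The integer translations form a central subgroup $\mathbb Z^2$ of $\Gamma$, with quotient $G_0$. So every $F\in\Gamma$ satisfies
$$F^n=\tau_m\quad\text{for some }n\ge1,\ m\in\mathbb Z^2.\tag{2}$$
The displacement $D_F=F-\mathrm{id}$ is continuous and $\mathbb Z^2$-periodic, hence bounded. By the Lemma, **$\Gamma$ is torsion-free**.

### Part 1: finiteness

Now let $G$ and $\mu$ be as in the theorem. For $F\in\Gamma$, define the rotation vector
$$\rho(F)=\int_{\mathbb T^2}D_F\,d\mu\in\mathbb R^2 .$$
Since $D_{FK}=D_F\circ K+D_K$ and $\mu$ is invariant, $\rho$ is a homomorphism. Also $\rho(\tau_m)=m$, so (2) gives $\rho(F)=m/n$.

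If $\rho(F)=0$, then $m=0$. Hence $F^n=\mathrm{id}$, and so $F=\mathrm{id}$. Thus $\rho$ embeds $\Gamma$ in $\mathbb Q^2$. In particular $G_0$ is abelian, and $G$ is finite by (1).

### Part 2: conjugacy

Here $G=G_0$. By part 1, $\mathbb Z^2$ has finite index in $\Gamma$. Hence $\Gamma$ acts properly discontinuously and cocompactly on $\mathbb R^2$, and $\rho(\Gamma)\cong\Gamma$ is a lattice in $\mathbb R^2$. The action is free: if $F$ fixes a point, then $m=0$ in (2), so $F=\mathrm{id}$.

Thus $\mathbb R^2/\Gamma$ is a closed surface with fundamental group $\Gamma\cong\mathbb Z^2$. By (C), it is homeomorphic to $\mathbb T^2$. Lifting such a homeomorphism to the universal covers gives a homeomorphism $H$ of $\mathbb R^2$ and an isomorphism $\sigma:\Gamma\to\mathbb Z^2$ with
$$HFH^{-1}=\tau_{\sigma(F)}\qquad(F\in\Gamma).$$

The isomorphism of lattices $\rho\circ\sigma^{-1}:\mathbb Z^2\to\rho(\Gamma)$ extends to a linear automorphism $M$ of $\mathbb R^2$. Then $\Phi=M\circ H$ satisfies
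$$\Phi F\Phi^{-1}=\tau_{\rho(F)}\qquad(F\in\Gamma).$$

Taking $F=\tau_m$ shows that $\Phi$ commutes with the integer translations. It therefore descends to a homeomorphism of $\mathbb T^2$. This homeomorphism conjugates each $f\in G$, with lift $F$, to the translation by the rational vector $\rho(F)$ modulo $\mathbb Z^2$. A group of translations is abelian and acts freely, so the same holds for $G$. ∎

## 4. A by-product: 2-groups

The second theorem of [GL] needs no invariant measure.

**Corollary** ([GL, Theorem 2]). *A finitely generated group $G$ of homeomorphisms of $\mathbb T^2$ in which the order of every element is a power of $2$ is finite.*

As in [GL], we use a commutator that is conjugate to its inverse. Working in the torsion-free group $\Gamma$ shortens the argument.

*Proof.* We claim that if $F\in\Gamma$ and $F^2$ is central, then $F$ is central. Let $K\in\Gamma$ and $c=FKF^{-1}K^{-1}$. Then
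$$FcF^{-1}=F^2KF^{-1}K^{-1}F^{-1}=KFK^{-1}F^{-1}=c^{-1}.$$
By (2), $c^n$ is central for some $n\ge1$, so $c^n=Fc^nF^{-1}=c^{-n}$. Since $\Gamma$ is torsion-free, $c=\mathrm{id}$. This proves the claim.

By hypothesis, every $F\in\Gamma$ has a power $F^{2^k}$ that is an integer translation, hence central. Applying the claim $k$ times shows that $F$ is central. So $G_0$ is abelian, and $G$ is finite by (1). ∎

## Credit for ideas

Two ingredients of Section 2 occur in Constantin and Kolev's account of the classical theory. They choose an arc in the orbit space in [CK, proof of Theorem 3.1]. They use the fact that a fixed point on an image of a line segment lies on the segment itself in [CK, proof of Proposition 3.2]. What is added here is the third leg and the resulting $K_{3,3}$, which make invariant discs unnecessary.
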